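\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\pd}{\partial}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\sech}{sech}

\title{Interlacing of Eigenvalues for NLS Solitary Waves\\
by Completing a Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}.
Chang, Gustafson, Nakanishi and Tsai proved that the frequencies of the
one-dimensional NLS, linearized at its ground state, interlace the
eigenvalues of the Schr\"odinger operators $L_\pm$. We give a short,
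self-contained proof of their whole theorem. Its main step is to complete
a square, which bounds their fourth-order operator from below by an
exactly solvable second-order one. The same step proves the sharper lower
bounds that they conjectured.

\section{Introduction}

For every $p>1$, the nonlinear Schr\"odinger equation (NLS) on the line,
\[
 i\pd_t\psi=-\pd_x^2\psi-|\psi|^{p-1}\psi,
\]
has the solitary wave $Q(x)e^{it}$, where $Q>0$ is given by
\begin{equation}\label{Q}
 Q^{p-1}=\tfrac{p+1}2\sech^2\big(\tfrac{p-1}2x\big),
 \qquad -Q''+Q=Q^p .
\end{equation}
To first order, the real and imaginary parts of a perturbation evolve under
\[
 \cL=\begin{bmatrix}0&L_-\\-L_+&0\end{bmatrix},\qquad
 L_+=-\pd_x^2+1-pQ^{p-1},\quad L_-=-\pd_x^2+1-Q^{p-1}.
\]
Eigenvalues of $\cL$ between $0$ and $i$ give localized oscillations of
the wave, so their number and position matter for its long-time behavior.

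The eigenvalues of $L_\pm$ are classical. Put
\begin{equation}\label{la}
 h:=\frac{p-1}2,\qquad \ka_j:=1-(j-1)h,\qquad \la_j:=1-\ka_j^2,
 \qquad p_j:=\frac{j+1}{j-1}\ \ (j\ge2),
\end{equation}
so that $p<p_j$ means $\ka_j>0$. The eigenvalues are then the $\la_j$ with
$\ka_j>0$, starting from $j=0$ for $L_+$ and from $j=1$ for $L_-$. Chang,
Gustafson, Nakanishi and Tsai \cite{CGNT} wrote the nonzero discrete
eigenvalues of $\cL$ as $\pm\sqrt{-\mu_j}$, where $\mu_1\le\mu_2\le\cdots$
are the minimax values of a self-adjoint operator $H$ of order four. Their
main theorem \cite[Theorem~3.8]{CGNT} establishes the interlacing
\[
 \la_j^2<\mu_j<\la_{j+1}^2\qquad(j\ge2,\ 1<p<p_{j+1}),
\]
counts the eigenvalues, and gives finer lower bounds for $\mu_1$, $\mu_2$
and $\mu_3$. It is stated in full as Theorem~\ref{main} below.

Their proof rests on a ``mirror conjugate identity'', which is a second
factorization of $H$ through a hierarchy of operators containing $L_\pm$.
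Four different arguments then give the lower bounds: an operator comparison
for the interlacing, a product of spectral gaps for $\mu_2$, a parity
decomposition for $\mu_3$, and an optimized interpolation for $\mu_1$. The
count also uses a separate test function computation
\cite[Theorem~3.7(a)]{CGNT}. The present paper contributes the following.

\begin{enumerate}
\item {\bf One inequality in place of four arguments.}
Completing a square in the definition of $H$ gives, for every real $q$,
\begin{equation}\label{key}
 H\ \ge\ 1-q^2-(2-h^2-2q)\,\pd_x^2-\big(2-(2-h^2)q\big)\sech^2(hx).
\end{equation}
The right side is of the same solvable type as $L_\pm$, and the lower
bounds are read off by choosing $q$. The one exception, $\mu_3=1$ for
$p>3$, is immediate from the definition of $H$. The mirror identity is not
used, and the only spectral formula needed is the classical one for a
$\sech^2$ well.

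\item {\bf Existence of the first internal mode.}
With $q=0$ and the square retained, the same identity reduces the proof of
$\mu_2<1$ for $p\ne3$ to a one-line integral.

\item {\bf The conjectured bounds.}
The argument does not distinguish $\mu_2$ and $\mu_3$ from the higher
eigenvalues. It gives $\mu_j\ge\la_j\la_{j+1}$ for $p<p_{j+1}$ and
$\mu_j\ge\la_j$ for $p_{j+1}\le p<p_j$, for all $j\ge2$. This was
conjectured in \cite[Remark~3.9]{CGNT}. We also improve the upper bounds,
and the lower bound for $\mu_1$.
\end{enumerate}

We do not determine the exact powers at which the higher eigenvalues reach
the continuous spectrum, and we say nothing about dimensions $n\ge2$.

We close with a word on sources and related work. From \cite{CGNT} we keep
the operator $H$, the first-order factorizations of $L_\pm$, and the choice
of test functions for the upper bounds; what we need about them is proved
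here. Lemma~\ref{PT} and its proof belong to the classical factorization
method \cite{IH}. Fourth-order operators were written in the form
$A^*A+\text{const}$, for a different purpose, by Hoppe, Laptev and
\"Ostensson \cite{HLO}. Martel \cite{Ma} and Rialland \cite{Ri} carried the
mirror identity over to other nonlinearities. Coles and Gustafson \cite{CG}
found the leading behavior of $1-\mu_2$ near $p=3$, and Kim \cite{Kim} used
higher-dimensional analogues of $H$ to exclude embedded eigenvalues away
from the thresholds. Cuccagna and Maeda \cite{CM} use the spectral picture
of \cite{CGNT} to study asymptotic stability. We know of no other proof of
the full interlacing theorem, and of no earlier proof of the conjecture.

Section~\ref{sec2} collects the facts on $L_\pm$ and defines $H$.
Section~\ref{sec3} proves \eqref{key}, and Section~\ref{sec4} derives the
eigenvalue estimates.

\medskip
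{\it Notation}: We write $\pd=\pd_x$, $s_+=\max(s,0)$, and
\[
 \tau:=\tanh(hx),\qquad w:=\sech^2(hx)=1-\tau^2,
 \qquad\text{so that}\quad \tau'=hw,\quad w'=-2h\tau w.
\]
Test functions are real, and $(\cdot,\cdot)$ and $\norm{\cdot}$ refer to
$L^2(\R)$. For a self-adjoint operator $T$ that is bounded below,
\[
 e_j(T):=\inf_{\dim V=j}\ \sup_{0\ne f\in V}\frac{(f,Tf)}{(f,f)}
 \qquad(j\ge1),
\]
where $V$ runs over subspaces of the domain, or of any core. By the minimax
principle \cite[Section~XIII.1]{RS}, this sequence lists the eigenvalues
below the essential spectrum, with multiplicity. Once these are exhausted,
it equals the bottom of the essential spectrum.

\section{Revisiting the operators $L_\pm$ and $H$}\label{sec2}

\subsection{Eigenvalues of a $\sech^2$ well}

Let $P_\nu:=-\pd^2-\nu(\nu+h)w$, which has essential spectrum $[0,\infty)$,
and let $A_\nu:=\pd+\nu\tau$. Multiplying out,
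\begin{equation}\label{fac}
 A_\nu^*A_\nu=P_\nu+\nu^2,\qquad A_\nu A_\nu^*=P_{\nu-h}+\nu^2 .
\end{equation}

\begin{lemma}\label{PT}
For $\nu\ge-h$ and $j\ge1$, we have
$e_j(P_\nu)=-\big(\nu-(j-1)h\big)_+^2$.
\end{lemma}

\begin{proof}
If $-h\le\nu\le0$, then $P_\nu\ge0$ and both sides vanish. If $\nu>0$, the
kernel of $A_\nu$ in $L^2$ is spanned by $\sech^{\nu/h}(hx)$, and that of
$A_\nu^*$ is trivial. By polar decomposition, $A_\nu A_\nu^*$ is unitarily
equivalent to the restriction of $A_\nu^*A_\nu$ to $(\ker A_\nu)^\perp$.
Hence $e_1(P_\nu)=-\nu^2$ and $e_{j+1}(P_\nu)=e_j(P_{\nu-h})$. Induction on
$\lceil\nu/h\rceil$ finishes the proof.
\end{proof}

Put $S:=A_1$, $U:=A_{1+h}$ and $M:=SS^*$. Since $Q^{p-1}=(1+h)w$ and
$p=1+2h$, \eqref{fac} gives
\begin{equation}\label{Lpm}
\begin{gathered}
 L_+=1+P_{1+h}=U^*U+\la_0,\qquad L_-=1+P_1=S^*S,\\
 M=1+P_{1-h}=-\pd^2+1-(1-h)w .
\end{gathered}
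\end{equation}

\subsection{Variational formulation}

Following \cite{CGNT}, define
\[
 H:=SL_+S^*,\qquad \mu_j:=e_j(H).
\]
The operator $H$ differs from $(1-\pd^2)^2$ by lower-order terms with
exponentially decaying coefficients. It is therefore self-adjoint on
$H^4(\R)$ with essential spectrum $[1,\infty)$, and $\mu_j\le1$ for all $j$.
From $Q'=-\tau Q$ we get $S^*Q=-2Q'$, and differentiating \eqref{Q} gives
$L_+Q'=0$. Thus
\begin{equation}\label{HQ}
 HQ=0,\qquad\text{and so}\qquad \mu_1\le0 .
\end{equation}
The link with $\cL$ is that $H=(SL_+)S^*$ and $L_-L_+=S^*(SL_+)$ have the
same nonzero eigenvalues, and $z\ne0$ is an eigenvalue of $\cL$ exactly
when $-z^2$ is an eigenvalue of $L_-L_+$.

\section{Completing the square}\label{sec3}

Let $B:=-\pd^2-h\tau\pd-w$. For a real parameter $q$, set
\[
 c:=2-h^2-2q,\qquad g:=2-(2-h^2)q .
\]

\begin{lemma}\label{square}
For all $q\in\R$ and $f\in H^4(\R)$,
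\begin{equation}\label{id}
 (f,Hf)=\norm{(B+q)f}^2+(1-q^2)\norm f^2+c\norm{f'}^2-g\int wf^2 .
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives $2(f,Bf)=2\norm{f'}^2-(2-h^2)\int wf^2$. Hence
the right side of \eqref{id} does not depend on $q$, and we may take
$q=1+h$. Then
\[
 B+q=\big(\pd+(1+h)\tau\big)(-\pd+\tau)=US^*,\qquad
 c=1-q^2=\la_0,\qquad g=(1-h)\la_0 .
\]
By \eqref{Lpm}, the right side equals
$\norm{US^*f}^2+\la_0(f,Mf)=(S^*f,L_+S^*f)$.
\end{proof}

\begin{corollary}\label{comp}
Suppose that $q\in\R$ and $\nu\ge0$ satisfy $c\ge0$ and
$g\le c\,\nu(\nu+h)$. Then
\begin{equation}\label{low}
 \mu_j\ \ge\ 1-q^2-c\,\big(\nu-(j-1)h\big)_+^2\qquad(j\ge1).
\end{equation}
\end{corollary}

\begin{proof}
Dropping the first term on the right of \eqref{id} gives \eqref{key}, and
hence $H\ge1-q^2+cP_\nu$. Now apply Lemma~\ref{PT}.
\end{proof}

\begin{rem}
The value $q=\ka_0\ka_1=1+h$ reproduces the definition of $H$. At
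$q=\ka_1\ka_2=1-h$ we have $B+q=A_{1-h}^*S$, and \eqref{id} becomes
$H=S^*(A_{1-h}A_{1-h}^*+\la_2)S$. This is the case of the mirror identity
used in \cite{CGNT}. We do not need it, but it suggests taking
$q=\ka_j\ka_{j+1}$ to estimate $\mu_j$.
\end{rem}

\section{Estimates of the eigenvalues}\label{sec4}

\subsection{Interlacing and a sharper form of it}

Recall $\la_j$ and $p_j$ from \eqref{la}. The following is
\cite[Theorem~3.8]{CGNT}.

\begin{theorem}[Interlacing]\label{main}
Let $k\ge1$ and $p_{k+2}\le p<p_{k+1}$. Then
\begin{equation}\label{inter}
 \la_j^2<\mu_j<\la_{j+1}^2\quad(2\le j\le k),\qquad
 \la_{k+1}^2<\mu_{k+1}\le1 .
\end{equation}
The eigenvalues of $H$ in $(0,1)$ are $\mu_2,\dots,\mu_{K+1}$, and they are
simple. Here $K=k$ if $\mu_{k+1}<1$, and $K=k-1$ otherwise. If $k=1$, then
$K=1$. In addition,
\[
 \mu_2\ge\begin{cases}\la_2\la_3&(1<p\le2),\\ \la_2&(2<p<5),\end{cases}
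 \qquad
 \mu_3\ge\begin{cases}\la_3\la_4&(1<p\le5/3),\\ \la_3&(5/3<p\le2),\\
 1&(p>2),\end{cases}
\]
and $\mu_1\ge-\frac1{16}(p-1)^3(p-5)$ for $p\ge5$.
\end{theorem}

We prove it in the following stronger form.

\begin{theorem}\label{sharp}
Let $j\ge2$.
\begin{itemize}
\item[\rm(a)] If $1<p<p_{j+1}$, then $\mu_j\ge\la_j\la_{j+1}$.
\item[\rm(b)] If $p_{j+1}\le p\le3$, then $\mu_j\ge1-(\ka_j)_+^2$. That is,
 in this range $\mu_j\ge\la_j$ for $p<p_j$, and $\mu_j=1$ for $p\ge p_j$.
\item[\rm(c)] If $3<p<5$, then $\mu_2\ge\la_2$.
\item[\rm(d)] If $p\ge5$, then $\mu_1\ge-\frac1{64}(p-1)^2(p+3)(p-5)$.
\item[\rm(e)] If $p>3$, then $\mu_3=1$.
\item[\rm(f)] If $1<p<p_{j+1}$, then
 $\mu_j\le\la_{j+1}^2-(p-1)\la_{j+1}(1-\la_{j+1})$.
\item[\rm(g)] If $p\ne3$, then $\mu_2<1$.
\end{itemize}
\end{theorem}

\begin{rem}
Parts (a) and (b) contain the conjecture of \cite[Remark~3.9]{CGNT}. That
remark also leaves open whether $\la_j\la_{j+1}/\mu_j$ converges as
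$p\to1$. The limit is $1$: since $\la_j=(j-1)(p-1)+O((p-1)^2)$, the bounds
in (a) and (f) are both $j(j-1)(p-1)^2+O((p-1)^3)$ for fixed $j$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{sharp}]
For $p_{k+2}\le p<p_{k+1}$ we have $p<3$ and $0<\la_2<\dots<\la_{k+1}<1$.
So (a) and (f) give \eqref{inter} for $2\le j\le k$, while (b) gives
$\mu_{k+1}\ge\la_{k+1}>\la_{k+1}^2$ and $\mu_{k+2}=1$. With \eqref{HQ},
\[
 \mu_1\le0<\mu_2<\dots<\mu_{k+1}\le\mu_{k+2}=1 .
\]
This proves the count and the simplicity, and (g) gives $K=1$ when $k=1$.
The bounds for $\mu_2$ and $\mu_3$ are cases of (a), (b), (c) and (e); at
the endpoints, note that $\la_3=1$ for $p=p_3=2$ and $\la_4=1$ for
$p=p_4=5/3$. The bound for $\mu_1$ follows from (d), because
$p+3\le4(p-1)$ for $p\ge5$.
\end{proof}

\subsection{Lower bounds}

Parts (a)--(d) are four choices of $(q,\nu)$ in Corollary~\ref{comp}.

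\begin{proof}[Proof of {\rm(a)}]
Write $a=\ka_j$ and $b=\ka_{j+1}$, so that $0<b<a<1$ and $h=a-b$. Take
$q=ab$. Then
\[
 c=2-a^2-b^2=\la_j+\la_{j+1}>0,\qquad \la_j\la_{j+1}=c-1+q^2,
 \qquad g=2-cq-2q^2 .
\]
Define $\si\in(0,1)$ by
\begin{equation}\label{mean}
 \frac2{1-\si^2}=\frac1{1-a^2}+\frac1{1-b^2},
\end{equation}
and take $\nu=\si+(j-1)h=\si+1-a$. Equation \eqref{mean} says that
$c\si^2=c-2\la_j\la_{j+1}=2-c-2q^2$. Therefore the right side of
\eqref{low} is $1-q^2-c\si^2=\la_j\la_{j+1}$, and $g=c(\si^2+1-ab)$.

It remains to check that the quantity
\[
 \nu(\nu+h)-\frac gc=2(1-a)(1-b)-(1-\si)(2-a-b)
\]
is nonnegative, that is,
\[
 \frac2{1-\si}\ge\frac1{1-a}+\frac1{1-b}.
\]
This follows from \eqref{mean}, since for $0<s<1$ the quantity
$\frac1{1-s}=z+\sqrt{z(z-1)}$ is a concave function of $z=\frac1{1-s^2}$.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Here $h\le1\le jh$. Let $\rho=\sqrt{2-h^2}$. Then $\rho\ge1$, and
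$h+\rho\le2$ because $h^2+\rho^2=2$. Take $q=0$ and $\nu=1-h+h/\rho$. Then
$c=\rho^2$ and
\[
 c\,\nu(\nu+h)=\big(\rho(1-h)+h\big)(\rho+h)=2+h\rho(2-h-\rho)\ge2=g .
\]
Since $\ka_j=h-(jh-1)$, \eqref{low} gives
$\mu_j\ge1-\big(h-\rho(jh-1)\big)_+^2\ge1-(\ka_j)_+^2$.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
Here $1<h<2$. Take $q=1-h$ and $\nu=1$. Then $c=1-q^2=\la_2>0$ and
$g=c(1+h)$, so \eqref{low} gives $\mu_2\ge\la_2$.
\end{proof}

\begin{proof}[Proof of {\rm(d)}]
Here $h\ge2$. Take $q=1-h^2/2\le-1$ and $\nu=0$. Then $c=0$ and
$g=2(1-q^2)\le0$. So \eqref{low} gives
$\mu_1\ge1-q^2=-\frac14h^2(h+2)(h-2)$, which is the stated bound.
\end{proof}

\begin{proof}[Proof of {\rm(e)}]
For $h>1$, Lemma~\ref{PT} and \eqref{Lpm} give $M\ge1$ and $e_3(L_+)=1$.
Thus $L_+\ge1$ on the orthogonal complement of its first two
eigenfunctions. Every three-dimensional space of test functions contains
some $f\ne0$ with $S^*f$ in this complement, and then
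$(f,Hf)\ge\norm{S^*f}^2=(f,Mf)\ge\norm f^2$.
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of {\rm(f)}]
We have $pL_--L_+=(p-1)(1-\pd^2)\ge p-1$ and $SL_-S^*=M^2$. Hence
\[
 H\le F(M),\qquad F(s):=ps^2-(p-1)s=s^2-(p-1)s(1-s).
\]
Since $jh<1$, Lemma~\ref{PT} shows that $M$ has the $j$ eigenvalues
$\la_2<\dots<\la_{j+1}$. The function $F$ increases for $s\ge h/p$, and
$\la_2=h(2-h)>h/p$. Testing on the span of the corresponding eigenfunctions
gives $\mu_j\le F(\la_{j+1})$.
\end{proof}

\begin{proof}[Proof of {\rm(g)}]
Let $f_R(x)=\chi(x/R)\,\tau(x)$, where $\chi\in C_c^\infty(\R)$ is even and
equals $1$ near $0$. Terms in which $\chi$ is differentiated are
$O(R^{-1/2})$ in $L^2$. So, as $R\to\infty$, we have
$Bf_R\to B\tau=(h^2-1)\tau w$ and $f_R'\to hw$ in $L^2$. By \eqref{id} with
$q=0$ and the substitution $d\tau=hw\,dx$, the quantity
$(f_R,Hf_R)-\norm{f_R}^2$ tends to
\[
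 \frac1h\int_{-1}^1\Big[(1-h^2)^2\tau^2(1-\tau^2)
 +h^2(2-h^2)(1-\tau^2)-2\tau^2\Big]d\tau=-\frac{16}{15h}(1-h^2)^2 .
\]
This is negative when $p\ne3$. The odd function $f_R$ is orthogonal to $Q$,
and $HQ=0$. Testing on the span of $Q$ and $f_R$, with $R$ large, gives
$\mu_2<1$.
\end{proof}

This completes the proofs of Theorems~\ref{sharp} and~\ref{main}.

\end{document}
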